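\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hilb}{\Hilb^n(\IC^2)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Chern classes and volumes of strata]{On the Chern classes of the Hilbert scheme of points on the affine plane and the volumes of strata of abelian differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the multiplicative McKay correspondence, the top equivariant Chern class of the Hilbert scheme of points on the plane counts square-tiled surfaces. In each stratum of genus $g$, the total Chern class refines this count to a polynomial of degree at most $g$. We compute the asymptotics of this polynomial for every stratum, and prove that all its coefficients are positive when the number of points is large. The first two coefficients give the Masur--Veech volume and the area Siegel--Veech constant. For seven strata the polynomial splits, with factors given by the Harder--Narasimhan slopes of the Hodge bundle.
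\end{abstract}

\maketitle

\section{Introduction}

Let $Y\to V/G$ be a symplectic resolution of a quotient singularity. The multiplicative McKay correspondence describes the cohomology ring of $Y$ by means of the center of the group algebra of $G$ (Ginzburg--Kaledin \cite{GK}). For $Y=\hilb$ and $G=S_n$, it has an equivariant form due to Vasserot \cite{V}, with which Boissi\`ere \cite{B} expressed the Chern classes of any linearized bundle as class functions. In this paper we study the case of the tangent bundle. Its equivariant Chern polynomial is the central element $\Theta_n(z)$ acting on the irreducible representation $V^\lambda$ by the product
$$
\prod_{\square\in\lambda}\bigl(h(\square)^2+z\bigr)
$$
over the hook lengths. By a formula of Frobenius, $\Theta_n(0)$ is the sum of all commutators. This raises two problems.

\noindent\textbf{Commutator problem.} A pair of permutations is a square-tiled surface, whose singularities are given by the commutator. What do the other Chern classes say about these surfaces?

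\noindent\textbf{Positivity problem.} Are the coefficients of all the Chern classes positive, as they are for the top class?

The second problem is suggested by the observed positivity of the Chern numbers of Hilbert schemes of K3 surfaces and of generalized Kummer varieties (Nieper-Wisskirchen \cite{NW}, Oberdieck--Song--Voisin \cite{OSV}), since positivity in the group algebra is preserved by products. In ordinary cohomology, the Chern classes of $\hilb$ were computed by Boissi\`ere--Nieper-Wisskirchen \cite{BNW}.

We treat the connected form of both problems. Write $\Theta_n(z)$ as a polynomial in the power sums $p_k$ and set $\cZ:=\sum_n q^n\Theta_n(z)$. Let $\mu=(\mu_1,\ldots,\mu_r)$ be a non-empty list of integers $\mu_i\geq2$ with $\sum(\mu_i-1)=2g-2$ for an integer $g$. It defines the stratum $\cH(\mu_1-1,\ldots,\mu_r-1)$ of abelian differentials of genus $g$. We define polynomials $N_{\mu,n}(z)$ by
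$$
\sum_nN_{\mu,n}(z)\,q^n:=\left.\frac{\partial^r\log\cZ}{\partial p_{\mu_1}\cdots\partial p_{\mu_r}}\right|_{p=(1,0,0,\ldots)}.
$$
For the commutator problem we show the following (\S\ref{ss:commutator}):

\begin{theorem}\label{th:A}
\begin{enumerate}
\item The polynomial $N_{\mu,n}(z)$ has degree at most $g$.
\item Modulo $z^2$ it equals $\sum_O(1+zS(O))/|\Aut O|$. Here $O$ runs over the connected surfaces of the stratum with $n$ squares and labelled zeros, and $S(O)$ is the sum of the moduli of the horizontal cylinders.
\item It is divisible by $1+z/d^2$ for each $d\geq1$ dividing one of the $\mu_i$.
\end{enumerate}
\end{theorem}

Part (2) restates results of Eskin--Okounkov \cite{EO} and Chen--M\"oller--Zagier \cite{CMZ}. For seven strata, parts (1) and (3) determine $N_{\mu,n}(z)$ up to a scalar (\S\ref{ss:conclusion}).

To state the main result, equip $\IQ[R_1,R_2,\ldots]$ with the symmetric biderivation
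\begin{equation}\label{eq:bracket}
\{R_k,R_l\}:=(k+l)\Coeff\Bigl(w^k\bar w^l,\,-\log\Bigl(1-\sum_{a,b\geq1}R_{a+b-1}w^a\bar w^b\Bigr)\Bigr).
\end{equation}
Set $T_{(k)}:=R_k$ and, for $r\geq2$,
\begin{equation}\label{eq:tree}
T_\mu:=\frac1{2(r-1)}\sum_{J\sqcup J'=\{1,\ldots,r\}}\{T_{\mu_J},T_{\mu_{J'}}\}.
\end{equation}
The sum is over ordered pairs of non-empty subsets, and $\mu_J$ is the sublist indexed by $J$. Define polynomials $R_k(z)$ by inverting a formal series:
$$
M_z(s):=\frac{\sinh(\pi s\sqrt z)}{\sqrt z\,\sin(\pi s)},\qquad y=M_z(-\partial_x)\log x,\qquad x=e^y+\sum_{k\geq1}R_k(z)e^{-ky}.
$$
Let $V_\mu(z)$ be the value of $T_\mu/(\mu_1\cdots\mu_r)$ at $R_k=R_k(z)$, and let $\sigma_k(n):=\sum_{d\mid n}d^k$. We prove (\S\ref{ss:positivity}):

\begin{theorem}\label{th:B}
For every $\mu$ we have, coefficientwise in $z$, as $n\to\infty$,
$$
N_{\mu,n}(z)=\frac{V_\mu(z)}{(2g+r-2)!\,\zeta(2g)}\,n^{r-1}\sigma_{2g-1}(n)+O\bigl(n^{2g+r-3}\log n\bigr).
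$$
The polynomial $V_\mu(z)$ has degree $g$ and its $g+1$ coefficients are strictly positive. Hence the same holds for $N_{\mu,n}(z)$ for all but finitely many $n$.
\end{theorem}

Modulo $z^2$, the formula gives the Masur--Veech volumes and the area Siegel--Veech constants. These are known from \cite{EO,CMZ}, Sauvaget \cite{S} and Chen--M\"oller--Sauvaget--Zagier \cite{CMSZ}. The series inversion at $z=0$ and the two-point function \eqref{eq:bracket} come from the last two papers. Our proof does not use these works and treats all the Chern classes at once.

For a single zero, the leading coefficient is controlled for every $n$ (\S\ref{ss:one zero}):

\begin{theorem}\label{th:C}
Set $\ell_{1,n}:=\sigma_1(n)$ and $\ell_{2g-1,n}:=\Coeff(z^g,N_{(2g-1),n})$ for $g\geq2$. For odd $k\geq3$,
$$
\ell_{k,n}=\frac1{2n^2}\sum_{\substack{k_1+k_2=k-1\\k_1,k_2\text{ odd}}}\ \sum_{n_1+n_2=n}(k_1n_2-k_2n_1)^2\,\ell_{k_1,n_1}\ell_{k_2,n_2},
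$$
all indices being positive. In particular $\ell_{k,n}\geq0$.
\end{theorem}

We do not prove that all coefficients of $N_{\mu,n}(z)$ are non-negative for every $n$, and we do not settle the question on Chern numbers.

The main tool is the specialization $z=-m^2$, where $m$ is an integer. It reduces sums over partitions to the Macdonald identity of type $A_{m-1}$, as in the proofs of the Nekrasov--Okounkov formula \cite{NO} by Westbury and by Han \cite{H}. We deduce that $V_\mu(-m^2)$ is the leading term of a Gaussian cumulant at the Weyl vector (\S\ref{s:cores}). Interpolation in $m$ then gives the whole polynomial.

\section{Symmetric functions}

\subsection{The ring of symmetric functions} (\cite{M1})

Let $\Lambda=\IQ[p_1,p_2,\ldots]$, with the scalar product for which the Schur functions $s_\lambda$ are orthonormal. The adjoint of $p_k$ is $p_k^\perp=k\,\partial/\partial p_k$. We have $s_\lambda=\sum_\nu z_\nu^{-1}\chi^\lambda_\nu p_\nu$, where $z_\nu$ is the order of the centralizer of a permutation of type $\nu$. The \emph{age} of $\nu$ is $|\nu|-l(\nu)$. We write $h(\lambda)=|\lambda|!/\dim V^\lambda$ for the product of the hook lengths and set
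$$
\omega_\lambda(z):=\prod_{\square\in\lambda}\Bigl(1+\frac z{h(\square)^2}\Bigr).
$$

\begin{proposition}[Nekrasov--Okounkov, Carlsson--Okounkov]\label{prop:CO}\emph{(\cite{NO,CO})}
For any number $m$, let $\Gamma:=\exp\bigl(m\sum_kp_k/k\bigr)\exp\bigl(-m\sum_kp_k^\perp/k\bigr)$. Then $(\Gamma s_\lambda,s_\lambda)=\omega_\lambda(-m^2)$.
\end{proposition}

\subsection{Normalized characters}\label{ss:characters} (\cite{DFS,IO,RS})

The functions
$$
P_k(\lambda):=\sum_{i\geq1}\bigl((\lambda_i-i+\tfrac12)^k-(-i+\tfrac12)^k\bigr),\qquad k\geq1,
$$
generate a polynomial ring, which we grade by giving $P_k$ the \emph{weight} $k+1$. Set $M(s):=1+\sum_kP_ks^{k+1}/k!$. We define new generators $R_k$, also of weight $k+1$, by
\begin{equation}\label{eq:inversion}
y=M(-\partial_x)\log x=\log x-\sum_{k\geq1}P_kx^{-k-1},\qquad x=e^y+\sum_{k\geq1}R_ke^{-ky}.
\end{equation}
If $M(s)$ is specialized to an even series, then $e^y$ is odd in $x$, so $R_k=0$ for even $k$.

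For a list $\nu=(\nu_1,\ldots,\nu_r)$ of positive integers, the \emph{normalized character} is
$$
\Sigma_\nu(\lambda):=h(\lambda)\,\bigl(p_{\nu_1}^\perp\cdots p_{\nu_r}^\perp s_\lambda\bigr)(1,0,0,\ldots).
$$
Define functions $K_\nu$ recursively by $\Sigma_\nu=\sum_\Pi\prod_{B\in\Pi}K_{\nu_B}$, where $\Pi$ runs over the set partitions of $\{1,\ldots,r\}$. We use the following result of Kerov, Olshanski, Biane and \'Sniady.

\begin{proposition}\label{prop:K}\emph{(\cite{IO,RS,DFS})}
The function $K_\nu$ is a polynomial in the $P_k$ of weight at most $2+\sum(\nu_i-1)$. The component of weight $k+1$ of $K_{(k)}=\Sigma_{(k)}$ is $R_k$.
\end{proposition}

\subsection{Cores}\label{ss:cores} (\cite{H,M1})

Let $X(\lambda):=\{\lambda_i-i+\frac12\mid i\geq1\}$. The hooks of length $h$ correspond to the $x\in X(\lambda)$ with $x-h\notin X(\lambda)$. A partition is an \emph{$m$-core} if it has no hook of length $m$, that is, if $X(\lambda)-m\subset X(\lambda)$. It then has no hook of length divisible by $m$.

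Let $E\subset\IC^m$ be the hyperplane $\sum v_j=0$, with its standard quadratic form $|v|^2$. Set $Q:=E\cap\IZ^m$, $\rho_j:=\frac{m+1}2-j$ and $\Delta(v):=\prod_{i<j}(v_i-v_j)$. The $m$-cores are in bijection with the points $v\in\rho+mQ$, by
$$
X(\lambda)=\{v_j-\tfrac m2-am\mid1\leq j\leq m,\ a\geq0\}.
$$
Summing geometric series gives
\begin{equation}\label{eq:P}
\sum_{k\geq1}P_k(\lambda)\frac{s^k}{k!}=\frac{\sum_je^{sv_j}}{2\sinh(ms/2)}-\frac1{2\sinh(s/2)}.
\end{equation}
In particular $|\lambda|=P_1(\lambda)=(|v|^2-|\rho|^2)/2m$. More generally, $P_k$ becomes the symmetric polynomial $\sum_jv_j^{k+1}/(m(k+1))$ plus terms of lower degree. Substituting these leading terms in \eqref{eq:inversion} gives
\begin{equation}\label{eq:y}
y=\frac1m\sum_j\log(x-v_j)
\end{equation}
and defines homogeneous symmetric polynomials $R_k^{(m)}$ of degree $k+1$ on $E$.

The next formula is known (see \cite{H}). We include a proof for all $m$.

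\begin{lemma}\label{lem:core}
If the $m$-core $\lambda$ corresponds to $v$, then $\omega_\lambda(-m^2)=\Delta(v)/\Delta(\rho)$.
\end{lemma}

\begin{proof}
Fix $i<j$ and set $h_c:=|v_i-v_j|-cm$. Let $C$ be the last index with $h_C>0$. The hooks joining the residue classes $i$ and $j$ have lengths $h_c$ for $1\leq c\leq C$, with multiplicity $c$. They contribute
$$
\prod_{c=1}^C\Bigl(\frac{h_{c-1}h_{c+1}}{h_c^2}\Bigr)^c=\frac{h_0\,h_{C+1}^C}{h_C^{C+1}}.
$$
Write $v=\rho+ma$ and $d=j-i$. If $a_i\geq a_j$, then $C=a_i-a_j$ and $h_C=d$. Otherwise $C=a_j-a_i-1$ and $h_C=m-d$. In both cases the contribution is
$$
\frac{v_i-v_j}d\Bigl(\frac{d-m}d\Bigr)^{a_i-a_j}.
$$
In the product over all pairs, the number raised to the power $a_i$ is
$(-1)^{m-1}\binom{m-1}{m-i}\big/\binom{m-1}{i-1}=(-1)^{m-1}$.
We conclude since $\sum a_i=0$.
\end{proof}

\section{Hilbert schemes and square-tiled surfaces}

\subsection{Hilbert scheme of points} (\cite{B,V})

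Let $\IC^*$ act on $\IC^2$ with weights $(1,-1)$. The fixed points of $\hilb$ are indexed by the partitions $\lambda$ of $n$, and the tangent weights at $\lambda$ are the $\pm h(\square)$. Set the equivariant parameter equal to $1$. The multiplicative McKay correspondence then sends an equivariant class to the central element of $\IQ[S_n]$ which acts on each $V^\lambda$ by the restriction of the class to $\lambda$. Class sums correspond to normalized Nakajima monomials. Thus $\Theta_n(z)$ is the image of $\sum_j(-1)^jc_{2j}(\hilb)z^{n-j}$.

We identify a central element $\sum c_\sigma\sigma$ with $\frac1{n!}\sum c_\sigma p_\sigma\in\Lambda$, where $p_\sigma$ is the Newton function of the cycle type. As in the formula for Chern classes in \cite{B}, we get
\begin{equation}\label{eq:Z}
\cZ=\sum_\lambda q^{|\lambda|}\,\omega_\lambda(z)\,h(\lambda)\,s_\lambda.
\end{equation}
For functions on partitions we define averages and cumulants by
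$$
\langle f\rangle:=\frac{\sum_\lambda q^{|\lambda|}\omega_\lambda(z)f(\lambda)}{\sum_\lambda q^{|\lambda|}\omega_\lambda(z)},\qquad
\langle f_1|\cdots|f_b\rangle:=\Coeff\bigl(t_1\cdots t_b,\log\langle e^{\sum t_if_i}\rangle\bigr).
$$
These lie in $\IQ[z][[q]]$.

\begin{lemma}\label{lem:cumulant}
We have
$$
\mu_1\cdots\mu_r\sum_nN_{\mu,n}(z)q^n=\sum_{\{B_1,\ldots,B_b\}}\langle K_{\mu_{B_1}}|\cdots|K_{\mu_{B_b}}\rangle,
$$
where the sum is over the set partitions of $\{1,\ldots,r\}$.
\end{lemma}

\begin{proof}
Take commuting variables with $t_i^2=0$ and set $t_B:=\prod_{i\in B}t_i$. Substitute $p_1=1$ and $p_k=k\sum_{\mu_i=k}t_i$ for $k\geq2$. By Taylor's formula, $h(\lambda)s_\lambda$ becomes
$$
\sum_B\Sigma_{\mu_B}(\lambda)t_B=\exp\Bigl(\sum_{B\neq\emptyset}K_{\mu_B}(\lambda)t_B\Bigr).
$$
Now take the coefficient of $t_1\cdots t_r$ in the logarithm of \eqref{eq:Z}.
\end{proof}

\subsection{Square-tiled surfaces}\label{ss:origami} (\cite{CMZ,EO})

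Given $a,b\in S_n$, glue $n$ unit squares horizontally according to $a$ and vertically according to $b$. The resulting surface is connected if and only if $a$ and $b$ generate a transitive group. A cycle of length $k\geq2$ of the commutator $[a,b]$ gives a zero of order $k-1$ of its abelian differential. The \emph{modulus} of a cylinder is its height divided by its circumference. The sum of the moduli of the horizontal cylinders is therefore the sum $S(a)$ of the inverse lengths of the cycles of $a$.

\subsection{Quasimodular forms}\label{ss:modular} (\cite{M2,Z})

Let $D:=q\,d/dq$. For even $k\geq2$, let $G_k:=\frac12\zeta(1-k)+\sum_n\sigma_{k-1}(n)q^n$. A quasimodular form of weight $\delta>0$ for $SL_2(\IZ)$ is a linear combination of series $D^jG_k$ and $D^jF$, where $k+2j=\delta$ and $F$ is a cusp form of weight $k$. By Hecke's bound, the $n$-th coefficient of $D^jF$ is $O(n^{\delta/2})$.

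Put $q=e^{-\eps}$ and let $\eps\to0^+$. Up to exponentially small terms, $D^jF$ vanishes and
\begin{equation}\label{eq:G}
G_k=\Bigl(\frac{2\pi\mathbf i}\eps\Bigr)^k\frac{\zeta(1-k)}2-\frac{\delta_{k,2}}{2\eps}.
\end{equation}
Moreover $D^jG_k\sim(k+j-1)!\,\zeta(k)\,\eps^{-k-j}$. In a fixed weight, the exponents $k+j$ are distinct. So if a form of pure weight is $O(\eps^{-e})$ with $e\geq0$, it involves only those $D^jG_k$ with $k+j\leq e$.

We also need the theta function
$$
\vartheta(s):=2\sinh\frac s2\,\prod_{n\geq1}\frac{(1-q^ne^s)(1-q^ne^{-s})}{(1-q^n)^2}=s\exp\Bigl(-2\sum_{k\text{ even}}G_k\frac{s^k}{k!}\Bigr).
$$
With $\eta$ the Dedekind function and $\xi\in\IC^m$, the Macdonald identity of type $A_{m-1}$ reads
\begin{equation}\label{eq:Macdonald}
\sum_{v\in\rho+mQ}q^{|v|^2/2m}\sum_{\sigma\in S_m}\sgn(\sigma)e^{(\sigma v,\xi)}=\eta^{m^2-1}\prod_{i<j}\vartheta(\xi_i-\xi_j).
\end{equation}

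\section{Averages over cores}\label{s:cores}

In this section we fix an integer $m\geq2$ and set $z=-m^2$. Only $m$-cores then contribute to averages. By Lemma \ref{lem:core}, for a symmetric polynomial $f$ on $E$,
$$
\langle f\rangle=\frac{\sum_{v\in\rho+mQ}f(v)\Delta(v)q^{|v|^2/2m}}{\sum_{v\in\rho+mQ}\Delta(v)q^{|v|^2/2m}}.
$$

\subsection{Growth of the cumulants}

Let $\nabla$ be the gradient on $E$ and set $\{f,f'\}_m:=m\,(\nabla f,\nabla f')$. Define $T(f_1,\ldots,f_b)$ by $T(f):=f$ and the recursion \eqref{eq:tree} for this bracket. The quasimodularity in the next statement is of the kind proved by Carlsson \cite{C}.

\begin{theorem}\label{th:growth}
Let $f_1,\ldots,f_b$ be homogeneous symmetric polynomials on $E$, of total degree $\delta$. Then $\langle f_1|\cdots|f_b\rangle$ is quasimodular of weight $\delta$, and for $q=e^{-\eps}$,
$$
\langle f_1|\cdots|f_b\rangle=\eps^{-(\delta-b+1)}\bigl(T(f_1,\ldots,f_b)(2\pi\mathbf i\rho)+O(\eps)\bigr).
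$$
\end{theorem}

\begin{proof}
Let $f$ be symmetric and homogeneous. Apply the operators $(f\Delta)(\partial_\xi)$ and $\Delta(\partial_\xi)$ to \eqref{eq:Macdonald}, restricted to $\xi\in E$, and evaluate at $0$. This gives
\begin{equation}\label{eq:average}
\langle f\rangle=\frac{(f\Delta)(\partial_\xi)\prod_{i<j}\vartheta(\xi_i-\xi_j)\big|_{\xi=0}}{\Delta(\partial_\xi)\prod_{i<j}\vartheta(\xi_i-\xi_j)\big|_{\xi=0}}.
\end{equation}
By the exponential formula for $\vartheta$, the denominator is the non-zero constant $\Delta(\partial)\Delta$, and the numerator is a polynomial in the $G_k$ of weight $\deg f$. This proves the first assertion.

We may substitute \eqref{eq:G} in this polynomial with an exponentially small error. Set $c:=2\pi\mathbf i/\eps$. The substitution turns $\vartheta(s)$ into $2c^{-1}\sinh(cs/2)\,e^{s^2/2\eps}$. We have $\sum_{i<j}(\xi_i-\xi_j)^2=m|\xi|^2$ on $E$. By Weyl's denominator formula, the product in \eqref{eq:average} thus becomes a constant multiple of
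$$
\sum_\sigma\sgn(\sigma)\exp\Bigl(c\,(\sigma\rho,\xi)+\frac m{2\eps}|\xi|^2\Bigr).
$$
Since $\Delta$ is harmonic, \eqref{eq:average} becomes $\bigl(e^{m\nabla^2/2\eps}(f\Delta)\bigr)(c\rho)/\Delta(c\rho)$.

The operator $Lf:=\frac m2\Delta^{-1}\nabla^2(\Delta f)$ preserves symmetric polynomials and lowers degrees by $2$. By homogeneity we obtain, up to an exponentially small error,
\begin{equation}\label{eq:heat}
\eps^{\deg f}\langle f\rangle=(e^{\eps L}f)(2\pi\mathbf i\rho).
\end{equation}

Take variables with $t_i^2=0$ and write
$$
U:=\log\bigl(e^{\eps L}e^{\sum t_if_i}\bigr)=\sum_{I\neq\emptyset}U_It_I.
$$
Each $U_I$ is a polynomial in $\eps$ and $v$. We have $L=\frac m2\nabla^2+m(\nabla\log\Delta,\nabla)$, so $\partial_\eps U=LU+\frac12\{U,U\}_m$. This means
$$
\partial_\eps U_I=LU_I+\frac12\sum_{J\sqcup J'=I}\{U_J,U_{J'}\}_m.
$$
At $\eps=0$ we have $U_{\{i\}}=f_i$, and $U_I=0$ for $|I|\geq2$. By induction on $|I|$,
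$$
U_I=\eps^{|I|-1}\,T\bigl((f_i)_{i\in I}\bigr)+O(\eps^{|I|}).
$$
By \eqref{eq:heat}, $\eps^\delta\langle f_1|\cdots|f_b\rangle$ agrees with $U_{\{1,\ldots,b\}}(2\pi\mathbf i\rho)$ up to an exponentially small error.
\end{proof}

\subsection{Independence of the rank}

\begin{proposition}\label{prop:rank}
We have $T\bigl(R^{(m)}_{\mu_1},\ldots,R^{(m)}_{\mu_r}\bigr)(2\pi\mathbf i\rho)=\mu_1\cdots\mu_r\,V_\mu(-m^2)$.
\end{proposition}

\begin{proof}
We first show that $R_k\mapsto R_k^{(m)}$ carries the bracket \eqref{eq:bracket} to $\{\,,\}_m$. For functions extended to $\IC^m$,
$$
\{f,f'\}_m=m\sum_j\partial_jf\,\partial_jf'-\Bigl(\sum_j\partial_jf\Bigr)\Bigl(\sum_j\partial_jf'\Bigr).
$$
Let $y$ be as in \eqref{eq:y} and set $\gamma:=dy/dx=\frac1m\sum_j(x-v_j)^{-1}$. Bars denote a second copy of these variables. At fixed $x,\bar x$, partial fractions give
$$
\{y,\bar y\}_m=\frac{\bar\gamma-\gamma}{x-\bar x}-\gamma\bar\gamma.
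$$
A derivative of $x$ at fixed $y$ is $-1/\gamma$ times the derivative of $y$ at fixed $x$. So at fixed $y,\bar y$,
$$
\{x,\bar x\}_m=\frac{\gamma^{-1}-\bar\gamma^{-1}}{x-\bar x}-1=(\partial_y+\partial_{\bar y})\log\frac{x-\bar x}{e^y-e^{\bar y}}.
$$
With $w=e^{-y}$, the last fraction equals $1-\sum_{a,b\geq1}R^{(m)}_{a+b-1}w^a\bar w^b$. Since $\partial_y=-w\partial_w$, comparing coefficients gives \eqref{eq:bracket}.

It remains to evaluate $R_k^{(m)}$. The series $M(s)$ corresponding to \eqref{eq:y} is $\frac1m\sum_je^{sv_j}$. At $v=2\pi\mathbf i\rho$ it equals
$$
\frac{\sin(\pi ms)}{m\sin(\pi s)}=M_{-m^2}(s).
$$
Hence $R_k^{(m)}(2\pi\mathbf i\rho)=R_k(-m^2)$.
\end{proof}

\section{The two problems}

\subsection{Commutator problem}\label{ss:commutator}

\begin{proof}[Proof of Theorem \ref{th:A}]
(1) Put $z=-m^2$, with $m$ an indeterminate. We prove that for any partition $\nu$,
\begin{equation}\label{eq:degree}
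\deg_m\Coeff(p_\nu,\log\cZ)\leq2+\age(\nu).
\end{equation}
In three sets of variables, Frobenius' formula reads
$$
\sum_\lambda q^{|\lambda|}h(\lambda)s_\lambda(p)s_\lambda(p')s_\lambda(p'')=\sum_n\frac{q^n}{n!}\sum_{\sigma\sigma'\sigma''=1}p_\sigma p'_{\sigma'}p''_{\sigma''}=\exp H,
$$
where $H$ is the sum over transitive triples. By the Riemann--Hurwitz formula, each monomial $p_\alpha p'_{\alpha'}p''_{\alpha''}$ of $H$ satisfies $l(\alpha')+l(\alpha'')\leq2+\age(\alpha)$.

The operator $\exp(\pm m\sum p_k^\perp/k)$ shifts every $p_k$ by $\pm m$. So Proposition \ref{prop:CO} and \eqref{eq:Z} give
$$
\cZ=\left.\exp\Bigl(\sum_kk\frac{\partial^2}{\partial p'_k\,\partial p''_k}\Bigr)\exp H\,\right|_{p'_k=-m,\ p''_k=m}.
$$
By Wick's theorem, $\log\cZ$ is a sum over connected graphs. The vertices are monomials of $H$, each edge joins a factor $p'_k$ to a factor $p''_k$, and each remaining primed factor contributes $\pm m$. A graph with $A$ vertices has at least $A-1$ edges. If it contributes to $p_\nu$, the number of remaining factors is at most $2A+\age(\nu)-2(A-1)$. This proves \eqref{eq:degree}.

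(2) The coefficient of $m^2$ in Proposition \ref{prop:CO} gives
$$
\sum_{\square\in\lambda}h(\square)^{-2}=\sum_kk^{-2}(p_kp_k^\perp s_\lambda,s_\lambda)=\sum_\nu z_\nu^{-1}S(\nu)(\chi^\lambda_\nu)^2.
$$
For a class function $\varphi$, the element $\sum_{a,b}\varphi(a)[a,b]$ acts on $V^\lambda$ by the scalar $h(\lambda)^2\sum_\nu z_\nu^{-1}\varphi(\nu)(\chi^\lambda_\nu)^2$. Hence
$$
\Theta_n(z)\equiv\sum_{a,b\in S_n}(1+zS(a))\,[a,b]\pmod{z^2}.
$$
Modulo $z^2$, the weight $1+zS(a)$ is multiplicative over connected components. The logarithm therefore retains the transitive pairs, and we conclude by \S\ref{ss:origami}.

(3) At $z=-d^2$, only $d$-cores contribute to \eqref{eq:Z}. They have no hook of length divisible by $d$. By the Murnaghan--Nakayama rule, their Schur functions do not involve $p_d,p_{2d},\ldots$. So $\log\cZ$ does not involve these variables, and $N_{\mu,n}(-d^2)=0$.
\end{proof}

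\subsection{Positivity problem}\label{ss:positivity}

\begin{proposition}\label{prop:R}
For $j\geq1$, we have $R_{2j}(z)=0$, and $R_{2j-1}(z)$ has degree $j$ with $j+1$ strictly positive coefficients.
\end{proposition}

\begin{proof}
The first assertion holds because $M_z$ is even. For the second, apply \eqref{eq:inversion} to
$$
M(s)=\frac{\sinh(as)}{as}\exp\Bigl(\sum_{i\geq1}c_is^{2i}\Bigr).
$$
This is $M_z$ when $a^2=\pi^2z$ and $c_i=\zeta(2i)/i$. Each $R_{2j-1}$ is a polynomial in $a^2$ and the $c_i$. It is homogeneous of degree $j$ if $\deg a^2=1$ and $\deg c_i=i$.

Suppose first that $a=1$ and all $c_i=0$. Then $\gamma:=dy/dx=\frac12\log\frac{x+1}{x-1}$. The series $\phi:=\frac12\bigl((x^2-1)\gamma+x\bigr)$ is odd in $x$ and satisfies $d\phi/dx=x\gamma$, that is, $\phi_y=x$. Hence $\phi=e^y-\sum_kb_ke^{-ky}$ with $b_k=R_k/k$. Multiplying the definition of $\phi$ by $2\phi_{yy}=2/\gamma$ gives
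$$
2\phi\,\phi_{yy}=\phi_y^2+\phi_y\phi_{yy}-1.
$$
Comparing coefficients, we find $b_1=1/6$ and, for $k\geq2$,
$$
(k+1)(k+2)\,b_k=\sum_{i+l=k-1}\Bigl(i^2-il+l^2+\frac{il(i+l)}2\Bigr)b_ib_l.
$$
So $b_k>0$ for odd $k$. By homogeneity, $R_{2j-1}$ is a positive multiple of $a^{2j}$ when all $c_i=0$.

Now let the $c_i$ vary. At fixed $x$ we have $\partial y/\partial c_i=\partial_x^{2i}y$. At fixed $y$ this becomes $\partial x/\partial c_i=-\partial_y\partial_x^{2i-2}\gamma$. With $w=e^{-y}$,
$$
\gamma=\frac w{1-\sum_kkR_kw^{k+1}},\qquad-\partial_y=w\partial_w,\qquad-\partial_x=\gamma\,w\partial_w.
$$
Therefore
$$
\sum_k\frac{\partial R_k}{\partial c_i}w^k=w\partial_w\,(\gamma\,w\partial_w)^{2i-2}\gamma.
$$
This expresses $\partial R_k/\partial c_i$ as a polynomial in the $R_l$ with non-negative coefficients. The same then holds for all iterated derivatives. By Taylor's formula at $c=0$, each $R_k$ has non-negative coefficients in $a^2$ and the $c_i$.

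Finally, $\partial R_1/\partial c_1=1$, and $\partial R_{k+2}/\partial c_1$ contains the term $k(k+2)R_k$. So $R_{2j-1}$ contains each monomial $a^{2i}c_1^{j-i}$, $0\leq i\leq j$, with a strictly positive coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
The bracket \eqref{eq:bracket} lowers the weight by $2$, has non-negative coefficients, and contains the term $(k+l)R_{k+l-1}$. By induction on the length, for any list $\nu$ the polynomial $T_\nu$ has non-negative coefficients, has weight $2+\sum(\nu_i-1)$, and contains the generator of that weight. Thus $T_\mu$ has weight $2g$ and contains $R_{2g-1}$. Proposition \ref{prop:R} gives the assertion on $V_\mu(z)$.

Both $N_{\mu,n}$ and $V_\mu$ have degree at most $g$. By interpolation, it is enough to prove the asymptotic formula at $z=-m^2$ for $m=2,\ldots,g+2$.

Fix such an $m$. In Lemma \ref{lem:cumulant}, write each $K_{\mu_B}$ as a sum of homogeneous symmetric polynomials in $v$. By Proposition \ref{prop:K}, a cumulant with $b$ arguments has total degree $\delta\leq2g-2+2b$. So $\delta-b+1\leq2g+r-2$, except when $b=r$ and $\delta=2g-2+2r$. The exceptional term is $\langle R^{(m)}_{\mu_1}|\cdots|R^{(m)}_{\mu_r}\rangle$.

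By Theorem \ref{th:growth} and Proposition \ref{prop:rank}, the series $\sum_nN_{\mu,n}(-m^2)q^n$ is therefore a finite sum of quasimodular forms of pure weights at most $2g-2+2r$. One of them has this maximal weight and equals
$$
\eps^{-(2g+r-1)}\bigl(V_\mu(-m^2)+O(\eps)\bigr).
$$
The others are $O(\eps^{-(2g+r-2)})$.

The equations $k+2j=2g-2+2r$ and $k+j=2g+r-1$ give $k=2g$ and $j=r-1$. By \S\ref{ss:modular}, our series is the sum of
$$
\frac{V_\mu(-m^2)}{(2g+r-2)!\,\zeta(2g)}\,D^{r-1}G_{2g},
$$
a constant, a combination of the $D^jG_k$ with $k+j\leq2g+r-2$, and derivatives of cusp forms. The $n$-th coefficients of the last two parts are $O(n^{2g+r-3}\log n)$ and $O(n^{g+r-1})$. Since $g\geq2$, the formula follows. The last assertion holds because $n^{r-1}\sigma_{2g-1}(n)\geq n^{2g+r-2}$.
\end{proof}

\subsection{The case of a single zero}\label{ss:one zero}

We use the following differential equation.

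\begin{proposition}[van Ittersum--Oberdieck--Pixton]\label{prop:KZ}\emph{(\cite{IOP})}
For an integer $m\geq1$, the function $\varphi_m(s):=\Res\limits_{x=0}\bigl(\vartheta(x+s)/\vartheta(x)\bigr)^m$ satisfies
$$
D^2\varphi_m=m^2\,\frac{D^2\vartheta}\vartheta\,\varphi_m.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:C}]
Let $\nu$ be a list of $r$ positive integers. Differentiating $\cZ=\exp\log\cZ$ expresses $\langle\Sigma_\nu\rangle$ as a sum, over set partitions, of products of derivatives of $\log\cZ$. By \eqref{eq:degree}, a term with $b$ blocks has degree at most $|\nu|-r+2b$ in $\sqrt z$. The weight $|\nu|+r$ of $\Sigma_\nu$ is reached only by the product $\prod\langle\Sigma_{(\nu_i)}\rangle$.

By Proposition \ref{prop:K}, the top component of $\Sigma_\nu$ is $\prod R_{\nu_i}$, and these monomials form a basis of $\IQ[P_1,P_2,\ldots]$. It follows that for $f$ of weight $\delta$, the average $\langle f\rangle$ has degree at most $\delta$ in $\sqrt z$, and that
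$$
f\longmapsto\bar f:=\Coeff(z^{\delta/2},\langle f\rangle)
$$
is a ring homomorphism. It kills odd weights, and $\bar R_k=k\sum_n\ell_{k,n}q^n$ for odd $k\geq3$. No $\bar R_k$ has a constant term.

Next, apply $\sum_je^{s\partial/\partial\xi_j}$ to \eqref{eq:Macdonald}, divide by \eqref{eq:Macdonald} and let $\xi\to0$. At $z=-m^2$, the residue theorem gives
$$
\Bigl\langle\sum_je^{sv_j}\Bigr\rangle=\lim_{\xi\to0}\sum_j\prod_{i\neq j}\frac{\vartheta(\xi_j-\xi_i+s)}{\vartheta(\xi_j-\xi_i)}=\frac{\varphi_m(s)}{\vartheta(s)}.
$$
By \eqref{eq:P} and Proposition \ref{prop:KZ}, the series
$$
\Psi(s):=\vartheta(s)\Bigl(\frac1{2\sinh(s/2)}+\sum_k\langle P_k\rangle\frac{s^k}{k!}\Bigr)
$$
satisfies $D^2\Psi=-z\,(D^2\vartheta/\vartheta)\,\Psi$ for all $z=-m^2$ with $m\geq2$, hence identically in $z$.

We have $D^2\vartheta/\vartheta=-s^2D^2G_2+O(s^4)$. Only monomials $z^is^j$ with $2i\leq j$ occur in $\Psi$. Keeping those with $2i=j$, we get $D^2\bar M=s^2(D^2G_2)\bar M$. So the series $y=\bar M(-\partial_x)\log x$ satisfies, with $\tau=\log q$,
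$$
y_{\tau\tau}=(D^2G_2)\,y_{xx}.
$$

Set $\phi(y,\tau):=e^y-\sum_kk^{-1}\bar R_ke^{-ky}$, so that $\phi_y=x$. Its Legendre transform $\psi(x,\tau):=xy-\phi$ satisfies $\psi_x=y$ and $\psi=x\log x-x+O(1/x)$. Hence $\psi$ satisfies the same equation as $y$. Since $\psi_{xx}=1/\phi_{yy}$ and $\psi_{\tau\tau}=\phi_{y\tau}^2/\phi_{yy}-\phi_{\tau\tau}$, we obtain
$$
\phi_{y\tau}^2-\phi_{yy}\phi_{\tau\tau}=D^2G_2.
$$
The terms independent of $y$ give $\bar R_1=\sum_n\sigma_1(n)q^n$. For $k\geq3$, the coefficient of $e^{(1-k)y}q^n$ gives the recursion.
\end{proof}

\subsection{Conclusion}\label{ss:conclusion}\text{}

$\bullet$ By Theorem \ref{th:A}(2) and \cite{EO,CMZ}, the Masur--Veech volume of the stratum (with labelled zeros) and its area Siegel--Veech constant are
$$
\frac{2V_\mu(0)}{(2g+r-2)!}\qquad\text{and}\qquad\frac3{\pi^2}\,\frac{V_\mu'(0)}{V_\mu(0)}.
$$
For example,
\begin{align*}
V_{(3)}&=\tfrac{\pi^4}{360}(1+z)(9+z),&V_{(5)}&=\tfrac{\pi^6}{45360}(1+z)(25+z)(61+13z),\\
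V_{(2,2)}&=\tfrac{\pi^4}{45}(1+z)(4+z),&V_{(3,2,2)}&=\tfrac{\pi^6}{54}(1+z)(4+z)(9+z).
\end{align*}
These give the known volumes $\pi^4/120$ and $\pi^4/135$ in genus $2$, and $61\pi^6/108864$ and $\pi^6/3780$ in genus $3$.

The polynomials $R_1^{(m)},\ldots,R_{m-1}^{(m)}$ are the flat coordinates of Saito--Yano--Sekiguchi \cite{SYS} on $E/S_m$. Proposition \ref{prop:rank} thus obtains every Masur--Veech volume by evaluating an invariant of $S_m$ at $2\pi\mathbf i\rho$ and continuing the result to $m=0$.

$\bullet$ If exactly $g$ integers $d$ divide one of the $\mu_i$, Theorem \ref{th:A} gives, for every $n$,
$$
N_{\mu,n}(z)=N_{\mu,n}(0)\prod_d\Bigl(1+\frac z{d^2}\Bigr).
$$
All the coefficients are then fixed positive multiples of the number of square-tiled surfaces. This happens in the following cases:
$$
\begin{array}{c|c|l}
\text{stratum}&g&d\\\hline
\cH(2)&2&1,3\\
\cH(1,1)&2&1,2\\
\cH(3,1)&3&1,2,4\\
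\cH(2,1,1)&3&1,2,3\\
\cH(5,1)&4&1,2,3,6\\
\cH(3,2,1)&4&1,2,3,4\\
\cH(5,3)&5&1,2,3,4,6
\end{array}
$$
These strata are non-varying in the sense of Chen--M\"oller \cite{CM}. The numbers $1/d$ agree with the Harder--Narasimhan slopes of the Hodge bundle on their Teichm\"uller curves, computed by Yu--Zuo \cite{YZ}. Here the same numbers come from the vanishing of characters on $d$-cores.

$\bullet$ For a general stratum, Theorem \ref{th:B} leaves finitely many values of $n$ undecided. We expect the coefficients of $N_{\mu,n}(z)$ to be non-negative for these as well, but we have no proof.

\end{document}
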